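\documentclass[a4paper,article,leqno,10pt]{memoir}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{chapter}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
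\DeclareMathOperator*{\holim}{holim}

\title{Equivariant sheaves on loop spaces\\ via restriction of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let an affine algebraic group $G$ act on a smooth affine complex scheme $X$.
Arkhipov and Ørsted identified the derived category of
$(G,\Omega_G)$-equivariant $\Omega_X$-dg-modules with a category of sheaves on
the shifted derived Hamiltonian reduction of $T^*X$. We give a short proof of
their theorem. It uses Koszul duality only for the exterior algebra of a vector
bundle, and it needs neither $A_\infty$-(co)modules nor Heisenberg algebras.
\end{abstract}

\chapter{Introduction}

Let $X$ be a smooth affine scheme over $\CC$. Fix an action on $X$ of an affine
group scheme $G$ with finite-dimensional Lie algebra $\fg$, for instance an
affine algebraic group. The derived loop space of $X$ is the dg-scheme
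$LX=(X,\Omega_X)$, where $\Omega_X=\Sym_{\OO_X}(T_X^*[1])$ has zero
differential, and the group $LG=(G,\Omega_G)$ acts on it. The derivative
$a\colon\fg\otimes\OO_X\to T_X$ of the action defines a second dg-algebra,
\[
  B=\Sym_{\OO_X}\bigl(\fg\otimes\OO_X[-1]\xrightarrow{\;a\;}T_X[-2]\bigr),
\]
which is a regraded Koszul complex of the moment map $T^*X\to\fg^*$.
\citet{AO} described $LG$-equivariant sheaves on $LX$ in terms of
$G$-equivariant $B$-modules. The purpose of this paper is to give a simpler
proof of that description.

The equivariant category is defined as a homotopy limit. The original proof
computes this limit first and dualizes afterwards. It presents the limit by
$A_\infty$-comodules, using the main theorem of \citet{AOcomod}. It then passes
to $A_\infty$-modules over a dg-base, rectifies them, identifies the resulting
algebra as a Heisenberg algebra, and develops a twisted Koszul duality for that
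algebra.

Related dualities are known in other settings. \citet{BZN} apply Koszul duality
to loop spaces of schemes and pass to stacks by descent. \citet{Chen} obtains a
duality between the formal loop space and the cotangent stack for a large class
of smooth stacks; his main theorem concerns ind-coherent sheaves with an
additional grading. \citet{His} proves an ungraded duality for bounded below
modules on loop spaces of possibly singular schemes, without a group action.

We dualize first and take the limit afterwards. Once the ordinary
$G$-equivariance is split off, the limit is taken over the exterior algebras of
a simplicial vector bundle $E_\bullet$ on $X$, whose geometric realization is
the cone of $a$. Classical Koszul duality replaces these by the symmetric
algebras $\Sym(E_\bullet[-2])$, and it replaces pullback by \emph{restriction of
scalars}. A limit along restriction functors is easy to compute, because the
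underlying object never changes: it is the category of modules over the
realization of the algebras. Since $\Sym$ commutes with realization, that
algebra is $B$. This gives the following result, proved as
Theorem~\ref{thm:main}.

\begin{introtheorem}[Arkhipov--Ørsted]
There is an equivalence
\[
  \DD(\Omega_X)^{LG}\simeq\langle\OO_X\rangle^G\subset\DD(B)^G ,
\]
where $\langle\OO_X\rangle\subset\DD(B)$ is the smallest triangulated
subcategory that contains $\OO_X$ and is closed under small coproducts. If $G$
is algebraic, then $\langle\OO_X\rangle^G$ is generated in the same sense by the
twists $\OO_X\otimes V$, with $V$ a finite-dimensional representation of $G$.
\end{introtheorem}

Remark~\ref{rem:reading} compares this wording with the original one. The
mechanism is already visible when $X$ is a point. Then $\Sym(E_\bullet[-2])$ is
the bar construction of $\Sym(\fg[-2])$, whose realization is $\Sym(\fg[-1])$,
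and representations of $LG$ become $G$-equivariant modules over this exterior
algebra.

\chapter{Derived categories}

We work over $\CC$. For a dg-algebra $A$, let $\DD(A)$ be the stable
$\infty$-category obtained from dg-modules by inverting quasi-isomorphisms. As
semifree resolutions can be chosen functorially, any full subcategory containing
the semifree modules has the same localization. A module is \textbf{h-flat} if
tensoring with it preserves acyclicity. If $A$ is augmented over a ring $R$, we
write $\DD(A)_\tors=\langle R\rangle$ and call its objects \textbf{torsion}. This
subcategory is closed under all colimits.

Homotopy limits of dg-categories agree with limits of the underlying
$\infty$-categories, because the dg-nerve is right Quillen
\citep[1.3.1.20]{HA}. We use the latter language, together with four standard
facts. In them, $\QQ$ is a presentable symmetric monoidal $\infty$-category whose
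tensor product preserves colimits in each variable. The \textbf{realization}
$|M_\bullet|$ of a simplicial object is its colimit.
\begin{itemize}
\item[(F1)] The limit of a bicosimplicial diagram, which may be taken one
  variable at a time, equals the limit of its diagonal \citep[5.5.8.4]{HTT}.
\item[(F2)] Realizations of algebras, of commutative algebras, and of pairs
  (algebra, module) in $\QQ$ are computed on underlying objects
  \citep[3.2.3.1]{HA}.
\item[(F3)] For a simplicial algebra $A_\bullet$ in $\QQ$, the limit of the
  categories $\Mod_{A_m}(\QQ)$ along restriction of scalars consists of the
  simplicial $A_\bullet$-modules whose structure maps are invertible in $\QQ$.
  This is the description of a limit by cartesian sections
  (\citealp[3.3.3.2]{HTT}; \citealp[4.2.3.2]{HA}).
\item[(F4)] If a dg-algebra $A$ over a commutative ring $R$ is cofibrant as a
  complex, the natural functor $\DD(A)\to\Mod_A(\DD(R))$ is an equivalence
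  \citep[4.3.3.17]{HA}.
\end{itemize}
Our algebras are direct sums of bounded complexes of projective modules, so (F4)
applies to all of them.

\chapter{Koszul duality}

The duality below is that of \citet{BGG}, proved by the compact generator
argument of \citet{Keller}. The principle that it exchanges inverse and direct
images is also known; see \citet{MR} for the graded setting. We give full proofs,
since we need the ungraded version as an equivalence of diagrams.

\section{The Koszul bimodule}

Let $E$ be a vector bundle over a commutative $\CC$-algebra $R$, that is, a
finitely generated projective module. Put
\[
  \Lambda_E=\Sym_R(E^*[1]),\qquad
  S_E=\Sym_R(E[-2]),\qquad
  K_E=\Sym_R\bigl(E^*[2]\xrightarrow{\mathrm{id}}E^*[1]\bigr).
\]
We let $E$ act on $K_E$ by the $\Lambda_E$-linear derivations that contract with
$E^*[2]$. A local basis $e_i$ of $E$ has dual bases $\theta_i$ of $E^*[1]$ and
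$y_i$ of $E^*[2]$, and in these terms
\[
  K_E=\Lambda_E[y_1,\dots,y_r],\qquad
  d=\sum_i\theta_i\,\partial/\partial y_i,\qquad
  e_i\text{ acts by }\partial/\partial y_i .
\]
So $K_E$ is an $S_E$--$\Lambda_E$-dg-bimodule. The unit $R\to K_E$ is
$S_E$-linear. It is a homotopy equivalence of complexes of $R$-modules, because
$K_E$ is the symmetric algebra of a contractible complex in characteristic zero.

\begin{proposition}\label{prop:koszul}
The functor $\Phi_E=K_E\otimes^{\mathrm L}_{\Lambda_E}-$ is an equivalence
$\DD(\Lambda_E)\to\DD(S_E)_\tors$.
\end{proposition}

\begin{proof}
Drop the subscript $E$. The functor $\Phi$ preserves colimits and sends
$\Lambda$ to $K\simeq R$. This object is compact in $\DD(S)$, by its finite
Koszul resolution with terms $S\otimes_R\bigwedge^jE$. We claim that
\[
  \Lambda\longrightarrow\RHom_S(K,K)\simeq\RHom_S(R,K)
\]
is a quasi-isomorphism. It is the canonical map from $\Hom_S(R,K)=\Lambda$ to
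$\RHom_S(R,K)$. Give $\Lambda$ and $K$ the finite filtrations by powers of the
ideal generated by $E^*[1]$. In characteristic zero, the $S$-module
$\gr^jK=\Sym_R(E^*[2])\otimes_R\gr^j\Lambda$ is the coinduced module
$\Hom_R(S,\gr^j\Lambda)$. Hence $\RHom_S(R,\gr^jK)=\gr^j\Lambda$, and the claim
follows.

Now consider the map $\RHom_\Lambda(M,M')\to\RHom_S(\Phi M,\Phi M')$. For
$M=\Lambda$, the modules $M'$ for which it is invertible form a triangulated
subcategory. This subcategory contains $\Lambda$ and, by compactness, is closed
under coproducts, so it is all of $\DD(\Lambda)$. Fixing $M'$ and varying $M$
shows in the same way that $\Phi$ is fully faithful. Its image is therefore
$\langle\Phi\Lambda\rangle=\langle R\rangle$.
\end{proof}

\section{Functoriality}

A \textbf{morphism of vector bundles} $f\colon(R',E')\to(R,E)$ is a ring map
$R\to R'$ together with an $R'$-linear map $E'\to R'\otimes_RE$. It induces maps
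of dg-algebras $\Lambda_E\to\Lambda_{E'}$ and $K_E\to K_{E'}$. For a
$\Lambda_E$-module $M$ and an $S_E$-module $N$, put
\[
  f^*M=\Lambda_{E'}\otimes_{\Lambda_E}M,\qquad f^\dagger N=R'\otimes_RN,
\]
where $S_{E'}$ acts on $f^\dagger N$ through $S_{E'}\to R'\otimes_RS_E$. Thus
$f^\dagger$ is ordinary pullback if $E'=R'\otimes_RE$, and it is restriction of
scalars if $R'=R$.

We derive these functors by taking $M$ h-flat over $\Lambda_E$ and $N$ h-flat
over $R$. Both conditions are preserved, so $\DD(\Lambda_E)$ and $\DD(S_E)$
become contravariant functors of $(R,E)$. Since $f^\dagger$ preserves colimits
and sends $R$ to $R'$, it preserves torsion modules.

\begin{proposition}\label{prop:natural}
The functors $\Phi_E$ form an equivalence $\DD(\Lambda_E)\simeq\DD(S_E)_\tors$
of diagrams indexed by vector bundles.
\end{proposition}

\begin{proof}
The map $R'\otimes_RK_E\to K_{E'}$ is $\Lambda_E$-linear, and it is
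$S_{E'}$-linear by the chain rule. It is a quasi-isomorphism, since the unit
maps from $R'$ to both sides are. Tensoring with an h-flat $\Lambda_E$-module
$M$ gives a quasi-isomorphism
\[
  c_f\colon f^\dagger(K_E\otimes_{\Lambda_E}M)\longrightarrow
  K_{E'}\otimes_{\Lambda_{E'}}f^*M .
\]
The maps $c_f$ are compatible with identities and composition, because $K_E$ is
a functor of $(R,E)$. Moreover, $K_E\otimes_{\Lambda_E}M$ is h-flat over $R$,
because $K_E$ is.

To obtain a map of diagrams, let $\PP_E$ be the ordinary category of triples
$(M,N,u)$, where $M$ and $N$ are h-flat as above and
$u\colon N\to K_E\otimes_{\Lambda_E}M$ is a quasi-isomorphism of $S_E$-modules.
Let $f$ send such a triple to $(f^*M,f^\dagger N,c_f\circ f^\dagger u)$. The
projections to $M$ and $N$ commute with these functors. Inverting
quasi-isomorphisms thus gives maps of diagrams
\[
  \DD(\Lambda_E)\longleftarrow\PP_E[\mathrm{qis}^{-1}]\longrightarrow\DD(S_E).
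\]
The left one is an equivalence with inverse
$M\mapsto(M,K_E\otimes_{\Lambda_E}M,\mathrm{id})$, since $u$ is a natural
quasi-isomorphism from any triple to one of this form. The composite from left
to right is $\Phi_E$, and Proposition~\ref{prop:koszul} applies.
\end{proof}

\chapter{Homotopy limits}

\section{Limits along restriction of scalars}

The next lemma is a special case of the results in \citet[\S4.8.5]{HA}. It has a
short direct proof.

\begin{lemma}\label{lem:realization}
For a simplicial algebra $A_\bullet$ in $\QQ$, restriction of scalars is an
equivalence
\[
  \Mod_{|A_\bullet|}(\QQ)\xrightarrow{\ \sim\ }
  \holim_{[m]\in\Delta}\Mod_{A_m}(\QQ).
\]
\end{lemma}

\begin{proof}
Describe the limit by (F3). Restriction sends a module $N$ to the constant
simplicial object $N$. By (F2), it has the left adjoint
$M_\bullet\mapsto|M_\bullet|$, with unit $M_m\to|M_\bullet|$ and counit
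$|N|\to N$. Since $\Delta$ is weakly contractible, a simplicial object with
invertible structure maps has each of its terms as its realization. So the unit
and the counit are invertible.
\end{proof}

\section{Equivariant categories}

We write the nerve of the action groupoid in homogeneous coordinates:
\[
  X_n=(G^{n+1}\times X)/G\cong G^n\times X,\qquad
  h\cdot(g_0,\dots,g_n,x)=(g_0h^{-1},\dots,g_nh^{-1},hx).
\]
A point represents the chain $g_0x\to\dots\to g_nx$, and the simplicial maps
omit or repeat the $g_i$. An equivariant dg-algebra $A$ on $X$ induces
dg-algebras $A^{(n)}\cong\OO_{G^n}\otimes A$ on the $X_n$. As $L$ commutes with
products, the nerve of the action of $LG$ on $LX$ is $LX_\bullet$. The
equivariant categories of \citet{AO} are the following limits along pullbacks:
\[
  \DD(A)^G=\holim_{[n]\in\Delta}\DD(A^{(n)}),\qquad
  \DD(\Omega_X)^{LG}=\holim_{[n]\in\Delta}\DD(\Omega_{X_n}).
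\]
If $A$ is augmented over $\OO_X$, put
$\langle\OO_X\rangle^G=\holim_n\DD(A^{(n)})_\tors$. Pullback preserves torsion,
so this is the full subcategory of $\DD(A)^G$ on the objects whose underlying
$A$-module lies in $\langle\OO_X\rangle$.

From now on $\QQ=\DD(\OO_X)^G$. Forming modules commutes with limits of monoidal
$\infty$-categories, so (F4) gives
\begin{equation}\label{eq:modules}
  \DD(A)^G\simeq\Mod_A(\QQ),
\end{equation}
compatibly with restriction of scalars in $A$.

\chapter{Equivariant sheaves on loop spaces}

Write $\fg_X=\fg\otimes\OO_X$, with the adjoint equivariant structure, and let
$S=S_{T_X}$, a dg-subalgebra of $B$.

\begin{theorem}\label{thm:main}
Let an affine group scheme $G$ with finite-dimensional Lie algebra act on a
smooth affine scheme $X$ over $\CC$. Then
\[
  \DD(\Omega_X)^{LG}\simeq\langle\OO_X\rangle^G\subset\DD(B)^G .
\]
If $G$ is algebraic, then $\langle\OO_X\rangle^G$ is the smallest triangulated
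subcategory of $\DD(B)^G$ that is closed under small coproducts and contains
$\OO_X\otimes V$ for every finite-dimensional representation $V$.
\end{theorem}

We need two lemmata. The first separates the tangent directions of $G$ from $G$
itself, and is a linear form of the semidirect product decomposition of $LG$
used by \citet{AO}. Let $E_m$ be the cokernel of the embedding of equivariant
vector bundles
\begin{equation}\label{eq:E}
  \fg_X\longrightarrow\fg_X^{\oplus(m+1)}\oplus T_X,\qquad
  v\longmapsto(-v,\dots,-v,a(v)).
\end{equation}
Omitting and repeating the summands $\fg_X$ makes $E_\bullet$ a simplicial
equivariant vector bundle on $X$, with $E_0=T_X$. The induced bundles
$E_{m,n}=(G^{n+1}\times E_m)/G$ over $X_n$ form a bisimplicial vector bundle.

\begin{lemma}\label{lem:tangent}
\textup{(i)} The diagonal $[n]\mapsto E_{n,n}$ is the tangent bundle of
$X_\bullet$.

\textup{(ii)} There is an equivalence $|S_{E_\bullet}|\simeq B$ of algebras in
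$\QQ$, compatible with the maps from $S_{E_0}=S$.
\end{lemma}

\begin{proof}
(i) Left translations identify the tangent bundle of $G^{n+1}\times X$ with
$G^{n+1}\times(\fg_X^{\oplus(n+1)}\oplus T_X)$. This identification respects the
action of $G$ and the omission and repetition of factors. The vectors tangent to
the $G$-orbits form the image of \eqref{eq:E}. Dividing by them and then by $G$
gives $T_{X_n}=E_{n,n}$.

(ii) In $\QQ$, the object $E_\bullet$ is the cone of \eqref{eq:E}. The term
$\fg_X^{\oplus(\bullet+1)}$ has realization zero, since inserting $0$ as the
first entry is a contracting homotopy. The other two terms are constant. Hence
$|E_\bullet|\simeq\Cone(a)$, compatibly with the maps from $T_X$. In
characteristic zero, $\Sym$ computes the free commutative algebra in $\QQ$. It
is thus a left adjoint and commutes with realization, so
\[
  |S_{E_\bullet}|\simeq\Sym\bigl(|E_\bullet|[-2]\bigr)
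  \simeq\Sym\bigl(\Cone(a)[-2]\bigr)=B. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:torsion}
A $B$-module $N$ is torsion if and only if its restriction to $S$ is torsion.
\end{lemma}

\begin{proof}
Restriction preserves colimits and $\OO_X$, so it preserves torsion. The same
holds for $B\otimes_S-$. Indeed, $B$ is semifree over $S$, and
$B\otimes_S\OO_X=\Sym(\fg_X[-1])$ has a finite filtration with quotients
$\OO_X\otimes\bigwedge^j\fg[-j]$. Suppose that $N$ is torsion over $S$. By
induction, every term $B\otimes_S\dots\otimes_SB\otimes_SN$ of its bar
resolution is torsion over $B$. Hence so is their realization $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:tangent}(i), (F1) and Proposition~\ref{prop:natural} give, in
turn,
\begin{align*}
  \DD(\Omega_X)^{LG}=\holim_n\DD(\Lambda_{E_{n,n}})
  &\simeq\holim_m\holim_n\DD(\Lambda_{E_{m,n}})\\
  &\simeq\holim_m\holim_n\DD(S_{E_{m,n}})_\tors .
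\end{align*}
In the last diagram, the functors $f^\dagger$ are pullbacks in the variable $n$
and restrictions of scalars in the variable $m$. Without the torsion condition,
\eqref{eq:modules}, Lemma~\ref{lem:realization} and Lemma~\ref{lem:tangent}(ii)
therefore give
\[
  \holim_m\holim_n\DD(S_{E_{m,n}})
  \simeq\holim_m\Mod_{S_{E_m}}(\QQ)
  \simeq\Mod_B(\QQ)\simeq\DD(B)^G .
\]
So $\DD(\Omega_X)^{LG}$ is the full subcategory of $\DD(B)^G$ on the objects
whose components in all bidegrees $(m,n)$ are torsion. Each component is
obtained from the one in bidegree $(0,0)$ by some $f^\dagger$, so it suffices to
test that one. It is the underlying $S$-module. By Lemma~\ref{lem:torsion}, the
subcategory is $\langle\OO_X\rangle^G$. This proves the equivalence.

It remains to find generators when $G$ is algebraic. For an affine algebraic
group in characteristic zero, $\DD(\CC)^G$ is generated by the
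finite-dimensional representations $V$ \citep[Theorem~A]{HR}. The forgetful
functor $\DD(\Omega_X)^G\to\DD(\CC)^G$ is conservative and has the left adjoint
$\Omega_X\otimes-$, so the modules $\Omega_X\otimes V$ generate
$\DD(\Omega_X)^G$. By Proposition~\ref{prop:natural} applied to $E_{0,\bullet}$,
their images $\OO_X\otimes V$ generate the equivariant torsion $S$-modules. The
filtration and the bar resolution in the proof of Lemma~\ref{lem:torsion} are
equivariant. That proof thus places every equivariant $B$-module which is
torsion over $S$ in the subcategory generated by the $\OO_X\otimes V$.
Conversely, each $\OO_X\otimes V$ is torsion.
\end{proof}

\begin{remark}\label{rem:reading}
\citet{AO} denote the subcategory in the theorem by $\langle\OO_X\rangle$. The
category their proof arrives at is the limit of the torsion subcategories, which
is our $\langle\OO_X\rangle^G$. (They define torsion using the generator
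$\Sym(\fg_X[-1])$; the proof of Lemma~\ref{lem:torsion} shows that this gives the
same subcategory.) The notation cannot mean generation by the single equivariant
object $\OO_X$: for $G=\mathbb Z/2$ acting on a point, that would omit the sign
representation. The single object does suffice when $G$ is a unipotent algebraic
group, as every $V$ is then an iterated extension of trivial representations.

The condition $\dim\fg<\infty$ is also in force in their paper. Its setting is
that of algebraic groups, and its proof uses that $\Sym(\fg^*[1])$ has finite
dimension. Without the condition, $\DD(B)^G$ need not be defined: for an infinite
product of copies of $\mathrm{SL}_2$, the adjoint action on $\fg$ is not locally
finite.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Arkhipov and Ørsted(2020)]{AO}
Arkhipov, S. and Ørsted, S. (2020).
\emph{Equivariant sheaves on loop spaces}. arXiv:2008.04794.

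\bibitem[Arkhipov and Ørsted(2021)]{AOcomod}
Arkhipov, S. and Ørsted, S. (2021).
Homotopy limits in the category of dg-categories in terms of
$A_\infty$-comodules. \emph{Eur. J. Math.} 7.

\bibitem[Ben-Zvi and Nadler(2012)]{BZN}
Ben-Zvi, D. and Nadler, D. (2012).
Loop spaces and connections. \emph{J. Topol.} 5. arXiv:1002.3636.

\bibitem[Bernstein, Gelfand and Gelfand(1978)]{BGG}
Bernstein, I.\,N., Gelfand, I.\,M. and Gelfand, S.\,I. (1978).
Algebraic bundles over $\mathbb P^n$ and problems of linear algebra.
\emph{Funct. Anal. Appl.} 12.

\bibitem[Chen(2023)]{Chen}
Chen, H. (2023).
\emph{Categorical cyclic homology and filtered $\mathcal D$-modules on stacks:
Koszul duality}. arXiv:2301.06949.

\bibitem[Hall and Rydh(2015)]{HR}
Hall, J. and Rydh, D. (2015).
Algebraic groups and compact generation of their derived categories of
representations. \emph{Indiana Univ. Math. J.} 64. arXiv:1405.1890.

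\bibitem[Hisamichi(2026)]{His}
Hisamichi, I. (2026).
\emph{Koszul duality for symmetric algebras and derived loop spaces}.
arXiv:2609.18115.

\bibitem[Keller(1994)]{Keller}
Keller, B. (1994).
Deriving DG categories. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 27.

\bibitem[Lurie(2009)]{HTT}
Lurie, J. (2009).
\emph{Higher Topos Theory}. Annals of Mathematics Studies 170. Princeton
University Press.

\bibitem[Lurie(2017)]{HA}
Lurie, J. (2017).
\emph{Higher Algebra}. Version of September 2017, available from the author's
web page.

\bibitem[Mirkovi\'c and Riche(2016)]{MR}
Mirkovi\'c, I. and Riche, S. (2016).
Linear Koszul duality II: coherent sheaves on perfect sheaves.
\emph{J. London Math. Soc.} (2) 93. arXiv:1301.3924.

\end{thebibliography}

\end{document}
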